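\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Curvature of cylindrically bounded submanifolds]{A short proof of the sectional curvature estimate for cylindrically bounded submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42}
\keywords{Cylindrically bounded submanifolds, Otsuki's lemma, second variation.}

\begin{abstract}
We give a short proof of the sharp sectional curvature estimate of Al\'\i as, Bessa and Montenegro for complete cylindrically bounded submanifolds $M^m$ of $N^{n-\ell}\times\R^\ell$, $n+\ell\le 2m-1$. If the estimate fails, one explicit function on $M$ is bounded above and yet uniformly convex in some direction at every point. This is impossible for a proper immersion, because the function attains its maximum. Under the scalar curvature hypothesis it is excluded by the second variation of a single geodesic. Apart from the basic formulas of Riemannian geometry, only the Hessian comparison theorem is quoted. The argument also merges the two alternative hypotheses of the theorem into one.
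\end{abstract}

\maketitle

\section{Introduction}

A submanifold of small codimension that stays in a small region is expected to have large curvature somewhere. For compact submanifolds, results of this kind go back to Tompkins \cite{T}, Chern and Kuiper \cite{CK} and Otsuki \cite{Ot}. Jorge and Koutroufiotis \cite{JK} used Omori's maximum principle \cite{Om} to treat complete submanifolds of a geodesic ball whose scalar curvature $s_M$ is bounded below. Pigola, Rigoli and Setti \cite[Theorem 1.15]{PRS} weakened that bound to
\begin{equation}\label{scalar}
s_M\ge -B^2\varrho_M^2\prod_{j=1}^k\big(\log^{(j)}\varrho_M\big)^2\qquad\text{for }\varrho_M\gg1.
\end{equation}
Here $B>0$, $k\ge1$, $\log^{(j)}$ is the $j$-fold logarithm, and $\varrho_M$ is the distance in $M$ from a point $o$.

Al\'\i as, Bessa and Montenegro passed from balls to cylinders. To state their theorem, let $S_b$ be the solution of $S_b''+bS_b=0$ with $S_b(0)=0$ and $S_b'(0)=1$, and put $C_b=S_b'/S_b$. Thus $C_b(t)$ is $\sqrt b\cot(\sqrt b\,t)$, $1/t$ or $\sqrt{-b}\coth(\sqrt{-b}\,t)$ according as $b>0$, $b=0$ or $b<0$. It is positive and decreasing on $(0,\pi/2\sqrt b)$, where $\pi/2\sqrt b$ means $+\infty$ if $b\le0$. Throughout, manifolds are connected and the setting is the following.

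\begin{itemize}
\item[(C)] $M^m$ and $N^{n-\ell}$ are complete Riemannian manifolds with $m<n$ and $n+\ell\le 2m-1$, and $\varphi\colon M\to N\times\R^\ell$ is an isometric immersion with image in $B_N(r)\times\R^\ell$. The geodesic ball $B_N(r)$ has center $p$ and radius $0<r<\min\{\mathrm{inj}_N(p),\pi/2\sqrt b\}$, and its radial sectional curvatures with respect to $p$ are at most $b$.
\end{itemize}
We write $\varphi=(z,y)$ and denote the second fundamental form by $\alpha$.

\begin{theorem}[Al\'\i as--Bessa--Montenegro, {\cite[Theorem 4]{ABM}}]\label{thmABM}
Assume {\rm(C)} and one of the following:
\begin{itemize}
\item[(i)] $s_M$ satisfies \eqref{scalar};
\item[(ii)] $\varphi$ is proper and $\|\alpha\|\le\sigma(|y|)$, where $\sigma>0$ and $\int_0^\infty 1/\sigma=\infty$.
\end{itemize}
Then
\begin{equation}\label{estimate}
\sup_MK_M\ge C_b^2(r)+\inf_{B_N(r)}K_N.
\end{equation}
\end{theorem}

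In \cite{ABM}, item (i) is deduced from the Omori--Yau maximum principle for the Hessian in the form given in \cite{PRS}, and item (ii) is obtained by reworking the proof of that principle. Canevari, Freitas and Manfio \cite{CFM} refined the conclusion, quoting only the weak form of the principle for item (i). Bessa, Lima and Pessoa \cite[Corollary 2.4]{BLP} treated proper immersions by maximizing a sequence of penalized functions, and found that no bound on $\alpha$ is needed (they state the result with $\inf_NK_N$). A brief version of their argument, for horoballs, is in \cite{BLPS}. All these proofs construct a sequence of points, bound $\alpha$ from below along it up to error terms, apply Otsuki's lemma, and pass to the limit.

Our aim is a simpler proof of Theorem \ref{thmABM}. Call a function $\kappa\colon[0,\infty)\to[1,\infty)$ \emph{admissible} if it is continuous and non-decreasing and $\int_0^\infty1/\kappa=\infty$. We prove the theorem in the following form.

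\begin{theorem}\label{thmMain}
Assume {\rm(C)} and one of the following:
\begin{itemize}
\item[(i)] $s_M\ge-\kappa^2(\varrho_M)$ on $M$ for some admissible $\kappa$;
\item[(ii)] $\varphi$ is proper.
\end{itemize}
Then \eqref{estimate} holds.
\end{theorem}

This contains Theorem \ref{thmABM}. Indeed, given \eqref{scalar}, let $\kappa(t)=At\prod_{j=1}^k\log^{(j)}t$ for $t\ge t_0$ and $\kappa(t)=\kappa(t_0)$ for $t\le t_0$, with $t_0$ and then $A$ large. Since closed balls of $M$ are compact, $s_M\ge-\kappa^2(\varrho_M)$ everywhere, and on $[t_0,\infty)$ the function $1/\kappa$ has the unbounded primitive $A^{-1}\log^{(k+1)}t$. As shown in \cite{ABM}, products of $\R^\ell$ with geodesic spheres of space forms make \eqref{estimate} sharp.

Taking $m=n-1$ in item (ii) recovers \cite[Theorem 7]{ABM}, which has a separate proof there, without its growth assumption.

\begin{corollary}
Let $B_N(r)$ be as in {\rm(C)}, with $\dim N\ge3$. Every hypersurface properly immersed in $N\times\R^\ell$ and contained in $B_N(r)\times\R^\ell$ satisfies \eqref{estimate}.
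\end{corollary}

The simplification comes from applying Otsuki's lemma first, and at every point. If \eqref{estimate} fails, the lemma gives in each tangent space a unit vector $X$ tangent to the factor $N$ with $|\alpha(X,X)|\le\lambda$, where $\lambda<C_b(r)$ is a constant. No other value of $\alpha$ enters the proof. One explicit function $u$, bounded above, then satisfies $\Hess u(X,X)\ge\delta>0$ throughout $M$, and item (ii) follows at once. For item (i) it is enough to find one point, anywhere in $M$, at which $\Hess u<\delta$. We need neither that $u$ is close to its supremum there nor that its gradient is small, and such a point is easy to produce directly. Thus there are no sequences, error terms or limits, and no distinction between convergent and divergent sequences of maxima.

The proof also shows that the scalar curvature only has to be controlled on each of the sets $M_T=\{x\in M:|y(x)|\le T\}$, with no uniformity in $T$.

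\begin{theorem}\label{thmSlab}
Assume {\rm(C)}. If for each $T>0$ there is an admissible $\kappa_T$ such that $s_M\ge-\kappa_T^2(\varrho_M)$ on $M_T$, then \eqref{estimate} holds.
\end{theorem}

Both items of Theorem \ref{thmMain} are special cases, since for a proper immersion $M_T$ is compact and $\kappa_T$ can be taken constant. We have not seen Theorem \ref{thmSlab} in the literature.

\begin{remark}
The individual devices below are known. Lemma \ref{lemOtsuki} is Otsuki's lemma \cite{Ot} in the form used in \cite{CFM}, and its proof by minimization is classical; see \cite[Chapter VII]{KN}. Using it to select a direction of small normal curvature extends the classical construction of asymptotic vectors; compare the study of submanifolds in cones by Mari and Rigoli \cite{MR}. Subtracting a slowly growing function of $y$, and thereby dispensing with the bound on $\alpha$, is the idea of \cite{BLP}. Lemma \ref{lemPoint} is a localized fragment of the Omori--Yau principle. Its proof combines penalization by the distance \cite{Om,Y} with a smooth upper barrier in the manner of Calabi \cite{C}. For the condition $\int1/\kappa=\infty$ in that principle, see \cite{PRS,Bo}. We prove both lemmas in full.
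\end{remark}

\section{Preliminaries}

The first lemma takes the place of the Omori--Yau principle. It is not used for proper immersions.

\begin{lemma}\label{lemPoint}
Let $M$ be complete, let $u\in C^2(M)$ be bounded above, and let $\kappa$ be admissible. Suppose that $K_M\ge-\kappa^2(\varrho_M)$ on $M$, or just at the points within distance $1$ of $\{u\ge u(o)\}$. Then for each $\delta>0$ there is a point $x$ such that $\Hess u(X,X)<\delta$ for all unit vectors $X\in T_xM$.
\end{lemma}

\begin{proof}
The function
\[
h(t)=\int_0^t\frac{d\tau}{1+\sqrt\tau\,\kappa(\sqrt\tau)}
\]
is increasing and concave. It is unbounded, because $h(t^2)\ge\int_1^t1/\kappa$ for $t\ge1$. Hence $u-\frac\delta3h(\varrho_M^2)$ attains its maximum at a point $x$, and $u(x)\ge u(o)$. Put $d=\varrho_M(x)$ and $q=1+d\,\kappa(d)$. The graph of $h$ lies below its tangent line at $d^2$, which has slope $1/q$. Therefore $x$ also maximizes $u-\frac{\delta}{3q}\varrho_M^2$.

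Let $\gamma\colon[0,1]\to M$ be a minimizing geodesic from $o$ to $x$ (constant if $x=o$). Extend a unit vector $X\in T_xM$ to a parallel field along $\gamma$, and set
\[
w(t)=\max\{0,\,1-q(1-t)\},\qquad \gamma_s(t)=\exp_{\gamma(t)}\big(s\,w(t)X(t)\big).
\]
The curve $\gamma_s$ joins $o$ to $\exp_x(sX)$. So $E(s)=\int_0^1|\gamma_s'|^2dt$ is at least $\varrho_M^2(\exp_x(sX))$, with equality at $s=0$. It follows that the $C^2$ function $u(\exp_x(sX))-\frac{\delta}{3q}E(s)$ has a maximum at $s=0$.

The final arc of $\gamma$ on which $w\ne0$ has length $d/q\le1$, and $\varrho_M\le d$ along it. On this arc, therefore, $\langle R(X,\gamma')\gamma',X\rangle\ge-\kappa^2(d)\,d^2\ge-q^2$. The second variation formula for $E$ has no boundary terms, as the curves $s\mapsto\gamma_s(t)$ are geodesics. Since $\int_0^1(w')^2=q$ and $\int_0^1w^2=1/(3q)$, we get
\begin{align*}
\Hess u(X,X)\le\frac{\delta}{3q}E''(0)
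&=\frac{2\delta}{3q}\int_0^1\Big((w')^2-w^2\langle R(X,\gamma')\gamma',X\rangle\Big)dt\\
&\le\frac{2\delta}{3q}\Big(q+\frac q3\Big)<\delta.\qedhere
\end{align*}
\end{proof}

The restriction on the codimension enters through the next lemma.

\begin{lemma}[Otsuki]\label{lemOtsuki}
Let $V,W$ be Euclidean spaces with $\dim V>\dim W$, let $\beta\colon V\times V\to W$ be symmetric and bilinear, and let $\lambda\ge0$. If
\[
\langle\beta(X,X),\beta(Y,Y)\rangle-|\beta(X,Y)|^2\le\lambda^2
\]
for all orthonormal $X,Y\in V$, then $|\beta(X,X)|\le\lambda$ for some unit vector $X\in V$.
\end{lemma}

\begin{proof}
Let $X$ minimize $|\beta(X,X)|$ on the unit sphere. We may suppose that $\xi=\beta(X,X)\neq0$. As $\dim V>\dim W$, there is a unit vector $Y$ with $\beta(X,Y)=0$. By minimality, for all $t\in\R$,
\[
|\xi+t^2\beta(Y,Y)|^2=|\beta(X+tY,X+tY)|^2\ge|\xi|^2\big(1+2t\langle X,Y\rangle+t^2\big)^2,
\]
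with equality at $t=0$. The terms of order $t$ give $\langle X,Y\rangle=0$. Those of order $t^2$ then give $|\xi|^2\le\langle\xi,\beta(Y,Y)\rangle$, which is at most $\lambda^2$ by hypothesis.
\end{proof}

The one theorem we quote is standard; see \cite{SY}.

\begin{theorem}[Hessian comparison]\label{thmHess}
Let $B_N(r)$ be as in {\rm(C)}, and let $\varrho_N$ be the distance from $p$. On $B_N(r)\setminus\{p\}$,
\[
\Hess\varrho_N\ge C_b(\varrho_N)\big(\langle\,,\rangle-d\varrho_N\otimes d\varrho_N\big).
\]
\end{theorem}

Let $\phi(t)=\int_0^tS_b$. This is a smooth function of $t^2$, so $\phi(\varrho_N)$ is smooth on $B_N(r)$. Its gradient has length $S_b(\varrho_N)$, and Theorem \ref{thmHess} gives
\begin{equation}\label{hessphi}
\Hess\phi(\varrho_N)=S_b'(\varrho_N)\,d\varrho_N\otimes d\varrho_N+S_b(\varrho_N)\Hess\varrho_N\ge S_b'(\varrho_N)\langle\,,\rangle.
\end{equation}
By continuity, the resulting inequality also holds at $p$.

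\section{Proof of Theorem \ref{thmMain}}\label{secMain}

Suppose that \eqref{estimate} fails. Then there is a number $\lambda$ with $0<\lambda<C_b(r)$ and
\[
\sup_MK_M-\inf_{B_N(r)}K_N\le\lambda^2.
\]
For $x\in M$, let $V_x=\ker dy_x\subset T_xM$ be the space of vectors tangent to the factor $N$. Its dimension is at least $m-\ell$, which exceeds the codimension $n-m$. For orthonormal $X,Y\in V_x$, the Gauss equation reads
\[
\langle\alpha(X,X),\alpha(Y,Y)\rangle-|\alpha(X,Y)|^2=K_M(X,Y)-K_N(X,Y)\le\lambda^2.
\]
By Lemma \ref{lemOtsuki}, each $V_x$ contains a unit vector $X$ with $|\alpha(X,X)|\le\lambda$.

The function $S_b'-\lambda S_b$ equals $1$ at $0$ and equals $S_b\,(C_b-\lambda)>0$ on $(0,r]$. So we can fix $\varepsilon,\delta>0$ such that $S_b'-\lambda(S_b+\varepsilon)\ge\delta$ on $[0,r]$. Define
\[
g(z,y)=\phi(\varrho_N(z))-\varepsilon\sqrt{1+|y|^2},\qquad u=g\circ\varphi.
\]
Then $|\grad g|\le S_b(\varrho_N)+\varepsilon$, and the second term of $g$ has zero Hessian on vectors tangent to $N$. For the vector $X$ just found, the Gauss formula and \eqref{hessphi} yield
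\[
\Hess u(X,X)=\Hess g(X,X)+\langle\grad g,\alpha(X,X)\rangle\ge S_b'(\varrho_N)-\lambda\big(S_b(\varrho_N)+\varepsilon\big).
\]
Consequently,
\begin{equation}\label{convex}
\text{every $T_xM$ contains a unit vector $X$ with }\Hess u(X,X)\ge\delta.
\end{equation}
Moreover, from the definition of $g$,
\begin{equation}\label{above}
u\le\phi(r)-\varepsilon|y|.
\end{equation}

\subsection{Proof of Theorem \ref{thmMain}, item (i)}
Since \eqref{estimate} fails, $K_M\le a$ for some constant $a\ge0$. Complete an orthonormal basis of any tangent plane to an orthonormal basis $\{e_i\}$ of $T_xM$. From $s_M=\sum_{i\ne j}K_M(e_i,e_j)$ and $\kappa\ge1$ we obtain
\begin{equation}\label{sectional}
K_M\ge\tfrac12(s_M-m^2a)\ge-(1+m^2a)\,\kappa^2(\varrho_M).
\end{equation}
(Normalizing $s_M$ as an average would only change the constant.) The function $\sqrt{1+m^2a}\,\kappa$ is admissible, and $u$ is bounded above by \eqref{above}. Lemma \ref{lemPoint} now contradicts \eqref{convex}.

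\subsection{Proof of Theorem \ref{thmMain}, item (ii)}
As $\varphi$ is proper and $B_N(r)$ has compact closure, the sets $M_T$ are compact. By \eqref{above}, $u$ attains its maximum. At that point $\Hess u\le0$, which contradicts \eqref{convex}. \qed

\section{Proof of Theorem \ref{thmSlab}}

Suppose that \eqref{estimate} fails, and take $u$ as in Section \ref{secMain}. By \eqref{above}, the set $\{u\ge u(o)\}$ lies in some $M_T$. Since $y$ is $1$-Lipschitz, the points within distance $1$ of this set lie in $M_{T+1}$, where \eqref{sectional} holds with $\kappa=\kappa_{T+1}$. Again Lemma \ref{lemPoint} contradicts \eqref{convex}. \qed

\end{document}
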